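\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\UU}{\mathcal U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ord}{ord}

\title[Row removal beyond horizontal cuts]{Row removal beyond horizontal cuts\\ and $p$-Kostka numbers}
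\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the row removal formula for $p$-Kostka numbers to pairs of partitions which do not admit a horizontal cut. We give a necessary and sufficient condition for the extended formula to hold for a given pair, and a combinatorial rule for the exact distance from a cut at which it first fails. The same rule governs the vanishing of extension groups between Weyl modules and simple modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$, and let $\Lambda^+_{n,d}$ be the set of partitions of $n$ with at most $d$ parts. Each $\mu\in\Lambda^+_{n,d}$ labels a Weyl module $\Delta(\mu)$ and a simple module $L(\mu)$ for $\GL_d$, or equivalently for the Schur algebra $S^\Bbbk_{n,d}$. It also labels a Young module $Y(\mu)$ for the symmetric group $\mathfrak S_n$. The $p$-Kostka numbers are the multiplicities of Young modules in the Young permutation modules $M(\la)$:
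\[
K_{\la\mu}=[M(\la):Y(\mu)]=\dim L(\mu)_\la .
\]
We use the last expression to define $K_{\la\mu}$ for all $\la\in\ZZ^d$. Computing these numbers is as hard as computing decomposition numbers, and so one looks for formulas which reduce them to smaller cases.

Fix $1\le r<d$, and write $\la^T=(\la_1,\dots,\la_r)$ and $\la^B=(\la_{r+1},\dots,\la_d)$. If $|\la|=|\mu|$, we call
\[
|\mu^T|-|\la^T|
\]
the {\sf level} of $\la$ (relative to $\mu$). Level zero means that $(\la,\mu)$ admits a horizontal cut after row $r$. In this case Bowman and Giannelli \cite[Theorem 1.1]{BG} proved that
\begin{equation}\label{eq:BG}
K_{\la\mu}=K_{\la^T\mu^T}K_{\la^B\mu^B}.
\end{equation}

\smallskip
\noindent\textbf{Problem}: \textit{Extend \eqref{eq:BG} to positive levels, and find the exact range in which the extension is valid.}
\smallskip

For $\la$ of level $k$ we set
\[
C_{\la\mu}=\sum_A K_{\la^T+\row(A),\,\mu^T}\;K_{\la^B-\col(A),\,\mu^B}.
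\]
Here $A$ runs over the $r\times(d-r)$ matrices of non-negative integers whose entries add up to $k$, and $\row(A)$ and $\col(A)$ are the vectors of row and column sums. For $k=0$ this is the right-hand side of \eqref{eq:BG}. In Definition~\ref{def:depth} we attach to $\mu$ a positive integer $\delta_r(\mu)$, its {\sf depth}. It is computed from the parts of $\mu$ by a sorting procedure and requires no knowledge of any character.

\begin{thm}\label{thm:main}
Let $\mu\in\Lambda^+_{n,d}$ and let $\delta=\delta_r(\mu)$.
\begin{enumerate}
\item If $\la$ has level less than $\delta$, then $K_{\la\mu}=C_{\la\mu}$.
\item There exists $\la\in\ZZ^d$ of level $\delta$ with $K_{\la\mu}<C_{\la\mu}$.
\item We have $\delta\le\mu_r-\mu_{r+1}+1$. If this inequality is strict, then $\la$ in \textup{(2)} can be chosen to be a partition.
\end{enumerate}
\end{thm}

At level $\delta$ and beyond, the formula may still hold for individual pairs, and we determine exactly when it does. In Definition~\ref{def:J} we give an explicit integer $J_{\la\mu}$, built from $p$-Kostka numbers for $\GL_r$ and $\GL_{d-r}$ only.

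\begin{thm}\label{thm:all}
For all $\mu\in\Lambda^+_{n,d}$ and all $\la\in\ZZ^d$ with $|\la|=n$, we have
\[
C_{\la\mu}-J_{\la\mu}\le K_{\la\mu}\le C_{\la\mu}.
\]
Moreover, $K_{\la\mu}=C_{\la\mu}$ if and only if $J_{\la\mu}=0$.
\end{thm}

At level zero, the groups $\Ext^\bullet(\Delta(\la),L(\mu))$ are given by a K\"unneth formula \cite[Theorem 1.2]{BG}. The depth locates the next level at which they can be non-zero.

\begin{thm}\label{thm:ext}
Let $\la,\mu\in\Lambda^+_{n,d}$. If the level of $\la$ is positive and less than $\delta_r(\mu)$, then
\[
\Ext^j_{S^\Bbbk_{n,d}}(\Delta(\la),L(\mu))=0\qquad\text{for all }j\ge0 .
\]
If $\delta_r(\mu)\le\mu_r-\mu_{r+1}$, then $\Ext^1_{S^\Bbbk_{n,d}}(\Delta(\la),L(\mu))\ne0$ for some partition $\la$ of level $\delta_r(\mu)$.
\end{thm}

The bound in Theorem~\ref{thm:main}(3) reflects an obstruction which is already present in characteristic zero. In particular, if $\mu_r=\mu_{r+1}$ then the depth is $1$, and at positive levels only Theorem~\ref{thm:all} applies. We do not claim an exact value for $K_{\la\mu}$ when $J_{\la\mu}>1$.

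The case $r=1$ of \eqref{eq:BG} is due to Fang, Henke and Koenig \cite{FHK}, and \eqref{eq:BG} also follows from Smith's theorem on Levi subgroups \cite{Sm}. Giannelli and Lim \cite[Theorem 4.3]{GL} extended it to signed $p$-Kostka numbers, again for exact cuts. For the subgroup $\GL_{d-1}$, high weight vectors at the first level were found by Kleshchev \cite{Kl}, and certain families at levels below $p$ by Shchigolev \cite{Sh}. The inequality $K_{\la\mu}\le C_{\la\mu}$ is the familiar comparison with a generalised Verma module; our contribution is to decide when it is an equality. In characteristic zero, Jantzen \cite{J77} decided when a generalised Verma module induced from a finite-dimensional module is simple. The extra difficulty here is that the inducing module has an unknown character and need not lift to characteristic zero.

The proofs have two ingredients. The first is a sum formula in the spirit of Jantzen, obtained by deforming in a central direction of the Levi subgroup and factorising into rank one maps as in \cite{AJS}. Its terms of level less than $p$ turn out to be root vectors of $\mathfrak{gl}_p$ acting on the two unknown characters. The second is a way to decide, using only the branching rules of Brundan and Kleshchev \cite{BK}, at which level these terms first survive.

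Section~\ref{sec:comb} defines the depth. Section~\ref{sec:char} interprets the sorting procedure in terms of translation functors. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:schur} records the consequence for symmetric groups.

\section{The combinatorics of residue words}\label{sec:comb}

\subsection{Words and brackets}
A weight $\nu\in\ZZ^m$ is {\sf dominant} if it is weakly decreasing. Its {\sf word} is the sequence
\[
w(\nu)=(\nu_1,\ \nu_2-1,\ \dots,\ \nu_m+1-m)\pmod p
\]
of letters in $\ZZ/p\ZZ$. Every word arises from a dominant weight.

Fix $i\in\ZZ/p\ZZ$. In a word $w$, read each letter $i+1$ as an opening bracket and each letter $i$ as a closing bracket, and match brackets in the usual way. Let $\varepsilon_i(w)$ be the number of unmatched letters $i+1$, and $\varphi_i(w)$ the number of unmatched letters $i$. We use the same notation for $\nu$ when $w=w(\nu)$.

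If $\varepsilon_i(\nu)>0$, we obtain $\tilde e_i\nu$ by subtracting $1$ from $\nu$ in the position of the leftmost unmatched $i+1$. If $\varphi_i(\nu)>0$, we obtain $\tilde f_i\nu$ by adding $1$ in the position of the rightmost unmatched $i$. These are Kleshchev's crystal operators, and they preserve dominance.

\subsection{Sorting}
A {\sf window} of {\sf length} $k$ is a pair $(i,k)$ with $i\in\ZZ/p\ZZ$ and $1\le k\le p-1$. Given a window and a word $w$, place tokens $0,1,\dots,k$, in this order, in slots $0,1,\dots,k$.

Suppose that at some stage the token in slot $j$ is smaller than the token in slot $j+1$. We allow two kinds of move, each of which exchanges these two tokens and alters the word. Brackets are taken with respect to $i+j$.
\begin{itemize}
\item An {\sf upward move} is allowed if $\varepsilon_{i+j}(w)=0$. It changes every unmatched letter $i+j$ into $i+j+1$.
\item A {\sf downward move} is allowed if $\varphi_{i+j}(w)=0$. It changes every unmatched letter $i+j+1$ into $i+j$.
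\end{itemize}
Each move creates an inversion, so at most $\binom{k+1}2$ moves can be made.

\begin{defn}
Make upward moves until none is allowed. The window $(i,k)$ is {\sf normal} for $w$ if token $0$ is then still to the left of token $k$. We define {\sf conormal} windows in the same way, using downward moves.
\end{defn}

By Proposition~\ref{prop:sort}, the outcome does not depend on the order of the moves. For $k=1$ we recover the usual conditions $\varepsilon_i(w)>0$ and $\varphi_i(w)>0$.

\subsection{The depth of a partition}
Let $\nu\in\ZZ^d$ be dominant. Split $w(\nu)$ into its first $r$ letters $w^T$ and its last $d-r$ letters $w^B$. A window is {\sf critical} for $\nu$ if it is normal for $w^T$ and conormal for $w^B$.

If all letters of $w(\nu)$ are equal, put $\kappa(\nu)=\infty$. Otherwise, let $\kappa(\nu)$ be the least length of a critical window, with $\kappa(\nu)=p$ if there is none.

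Every partition $\mu$ has a unique expansion $\mu=\sum_{h\ge0}p^h\mu(h)$ in which the $\mu(h)$ are $p$-restricted partitions.

\begin{defn}\label{def:depth}
The {\sf depth} of $\mu$ at row $r$ is
\[
\delta_r(\mu)=\min_{h\ge0}\ p^h\kappa(\mu(h)).
\]
\end{defn}

The minimum is attained at the first $h$ for which $\kappa(\mu(h))$ is finite. Since $w(\mu)=w(\mu(0))$, we have $\delta_r(\mu)=\kappa(\mu)$ unless all letters of $w(\mu)$ are equal.

\begin{eg}
A window $(i,k)$ is normal for a one-letter word $x$ if and only if $x=i+k$, and conormal if and only if $x=i$. Take $d=2$ and $\mu=(g,0)$, where $g=\sum g_hp^h$ in base $p$. Then $\delta_1(\mu)=p^h(g_h+1)$ for the least $h$ with $g_h\ne p-1$. As expected, this is the least $k$ such that $p$ divides $\binom gk$.
\end{eg}

\begin{eg}\label{eg:five}
Let $p=5$, $r=3$ and $\mu=(8,5,4,0)$, so that $w^T=(3,4,2)$ and $w^B=(2)$. The conormal windows for $w^B$ are the $(2,k)$. The window $(2,1)$ is not normal for $w^T$, because the $3$ is matched with the $2$. In the window $(2,2)$, we can exchange tokens $0$ and $1$, and this leaves the word unchanged. No further move is allowed, because the $4$ is not followed by a $3$. Hence $(2,2)$ is critical and $\delta_3(\mu)=2$.
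\end{eg}

\section{Characters and translation functors}\label{sec:char}

\subsection{Formal characters}\label{sec:formal}
Let $G=\GL_d$ and $H=\GL_r\times\GL_{d-r}$. Let $\TT$ and $\BB$ be the diagonal and upper triangular subgroups of $G$. The positive roots are the $\epsilon_a-\epsilon_b$ with $a<b$, and we write $\trianglelefteq$ for the dominance order on $\ZZ^d$. Put
\[
\rho=(0,-1,\dots,1-d),\qquad \Psi=\{\epsilon_a-\epsilon_b\mid a\le r<b\},\qquad L_H(\nu)=L(\nu^T)\boxtimes L(\nu^B).
\]

We work with formal series $\sum c_\la X^\la$ supported on finitely many sets of the form $\{\la\mid\la\trianglelefteq\nu\}$. Inequalities between series are meant coefficientwise, and $f^{[q]}$ is the result of substituting $X^{q\la}$ for $X^\la$ in $f$. For a series supported below $\nu$ we measure levels relative to $\nu$, so that levels add in products. A series of the form $X^\nu+(\text{lower terms})$ is invertible, and multiplying by it does not change the lowest level that occurs. The infinite sums and products below converge because their $h$th terms matter only at levels at least $p^h$.

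Let $D=\prod_{\alpha>0}(1-X^{-\alpha})$. We factorise it as $D=D_HD_\Psi$, where $D_\Psi$ is the product over $\Psi$. We set
\[
\Theta_\nu=D_H\ch L_H(\nu),\qquad C_\mu=\frac{\ch L_H(\mu)}{D_\Psi}=\sum_\la C_{\la\mu}X^\la .
\]
All terms of $\Theta_\nu$ have level zero.

We use the following standard facts \cite[II.2.11, II.3.15, II.3.17, II.6.13]{Jan}. The last three also hold for $H$. The subscript $1$ denotes the Frobenius kernel.
\begin{itemize}
\item The level zero part of $L(\mu)$ is isomorphic to $L_H(\mu)$ (Smith).
\item If $\nu$ is $p$-restricted, then $L(\nu)$ is the simple $G_1\TT$-module of highest weight $\nu$ (Curtis).
\item We have $\ch L(\mu)=\prod_h(\ch L(\mu(h)))^{[p^h]}$ (Steinberg).
\item The character of $L(\nu)$ is an integer combination of Weyl characters of dominant weights $\eta\trianglelefteq\nu$ whose words are rearrangements of $w(\nu)$ (linkage).
\end{itemize}

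\subsection{Translation functors}
Let $V$ be the $\Q$-vector space with basis $\{y_x\mid x\in\ZZ\}$. We identify Laurent polynomials in $m$ variables with elements of $V^{\otimes m}$ by
\begin{equation}\label{eq:ident}
X^\eta\longmapsto y_{\eta_1}\otimes y_{\eta_2-1}\otimes\dots\otimes y_{\eta_m+1-m}.
\end{equation}
For a dominant $\nu\in\ZZ^m$, let $[\nu]\in V^{\otimes m}$ correspond to the character of the simple $\GL_m$-module $L(\nu)$ multiplied by $\prod_{\alpha>0}(1-X^{-\alpha})$. By Weyl's character formula, the $[\nu]$ form a $\ZZ$-basis of the antisymmetric tensors with integer coefficients.

Given a window $(i,k)$ and $0\le u,v\le k$, define
\[
E^i_{uv}\,y_x=\begin{cases}y_{x+u-v}&\text{if }x\equiv i+v\pmod p,\\ 0&\text{otherwise.}\end{cases}
\]
Since $k<p$, these operators multiply like matrix units. They make $V$ a direct sum of natural and trivial $\mathfrak{gl}_{k+1}(\Q)$-modules. Hence $\mathfrak{gl}_{k+1}(\Q)$ and $\GL_{k+1}(\Q)$ act on $V^{\otimes m}$, which is a sum of finite-dimensional modules. The divided powers of $E^i_{uv}$, for $u\neq v$, preserve integer coefficients. By linkage, $[\nu]$ is a weight vector: $E^i_{uu}$ acts on it as the number of letters $i+u$ in $w(\nu)$.

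The operators $\sE_i=E^i_{01}$ and $\sF_i=E^i_{10}$ are induced by the translation functors, which are the block summands of tensoring with the natural module and its dual; see \cite[\S7.5]{CR}. We need the following part of the modular branching rules. A statement in terms of brackets can be found in \cite[\S2]{Ku}.

\begin{thm}[Brundan--Kleshchev \cite{BK}]\label{thm:BK}
The vectors $\sE_i[\nu]$ and $\sF_i[\nu]$ are non-negative integer combinations of basis vectors $[\eta]$. We have $\sE_i[\nu]\ne0$ if and only if $\varepsilon_i(\nu)>0$, in which case $[\tilde e_i\nu]$ occurs in $\sE_i[\nu]$. The same holds for $\sF_i$, $\varphi_i$ and $\tilde f_i$.
\end{thm}

Let $\dot s_i$ be the action of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for the window $(i,1)$. The next lemma is well known from $\mathfrak{sl}_2$-categorification \cite{CR}, and we include the short proof.

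\begin{lem}\label{lem:refl}
If $\varepsilon_i(\nu)=0$, then $\dot s_i[\nu]=\pm[\tilde f_i^{\varphi_i(\nu)}\nu]$. If $\varphi_i(\nu)=0$, then $\dot s_i[\nu]=\pm[\tilde e_i^{\varepsilon_i(\nu)}\nu]$.
\end{lem}

\begin{proof}
Suppose that $\varepsilon_i(\nu)=0$. Then $[\nu]$ is a highest weight vector for $\mathfrak{sl}_2$, of weight $\varphi=\varphi_i(\nu)$. Therefore $\dot s_i[\nu]=\pm\sF_i^{(\varphi)}[\nu]$ and $\sE_i^{(\varphi)}\sF_i^{(\varphi)}[\nu]=[\nu]$.

Write $\sF_i^{(\varphi)}[\nu]=\sum m_\eta[\eta]$, where the $m_\eta$ are non-negative integers. Each $[\eta]$ that occurs has weight $-\varphi$, so $\sE_i^{(\varphi)}[\eta]$ is a non-zero, non-negative integer combination of basis vectors. This forces $\sum m_\eta=1$. Finally, $[\tilde f_i^\varphi\nu]$ occurs by Theorem~\ref{thm:BK}. The second statement is symmetric.
\end{proof}

\subsection{Sorting and annihilators}
Let $N$ be a set of pairs $(u,v)$ with $0\le u<v\le k$. It is {\sf transitive} if $(u,v),(v,v')\in N$ implies $(u,v')\in N$. It is {\sf cotransitive} if its complement is transitive. Recall that $N$ is the set of inverted pairs of an arrangement of the tokens if and only if it is both.

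A union of cotransitive sets is cotransitive. So is the transitive closure of a cotransitive set: if $u<v<v'$ and a chain joins $u$ to $v'$, then $v$ either lies on the chain or splits one of its links.

Fix a window $(i,k)$ and a dominant weight $\nu$, and put
\[
S^+(\nu)=\{(u,v)\mid u<v,\ E^i_{uv}[\nu]=0\},\qquad S^-(\nu)=\{(u,v)\mid u<v,\ E^i_{vu}[\nu]=0\}.
\]
Both sets are transitive, because the annihilator of $[\nu]$ is a Lie subalgebra.

\begin{prop}\label{prop:sort}
Starting from $w(\nu)$, make upward moves until none is allowed. Then the set $R^+(\nu)$ of inverted pairs of tokens is the largest cotransitive subset of $S^+(\nu)$. Likewise, downward moves produce the largest cotransitive subset $R^-(\nu)$ of $S^-(\nu)$.
\end{prop}

\begin{proof}
We treat upward moves; the other case is symmetric. Suppose that after some moves slot $j$ holds token $\pi(j)$, for each $j$. By Lemma~\ref{lem:refl} and induction, there are a dominant weight $\nu'$ and a signed permutation matrix $g\in\GL_{k+1}(\Q)$ such that the current word is $w(\nu')$ and
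\[
g[\nu]=\pm[\nu'],\qquad g^{-1}E^i_{j,j+1}\,g=\pm E^i_{\pi(j),\pi(j+1)}\quad(0\le j<k).
\]
Indeed, a move at slots $j,j+1$ replaces $g$ by $\dot s_{i+j}g$. Since $E^i_{j,j+1}=\sE_{i+j}$, Theorem~\ref{thm:BK} shows that adjacent tokens $u<v$ in increasing order may be exchanged if and only if $(u,v)\in S^+(\nu)$. In particular, $R^+(\nu)\subseteq S^+(\nu)$.

Let $N\subseteq S^+(\nu)$ be cotransitive, and let $N'$ be the transitive closure of $N\cup R^+(\nu)$. Then $N'\subseteq S^+(\nu)$, and $N'$ is the set of inverted pairs of some arrangement. If $N'\ne R^+(\nu)$, then two tokens which are adjacent in our final arrangement appear in the opposite order in that of $N'$. This pair lies in $N'\setminus R^+(\nu)$, so a further move is allowed, a contradiction. Hence $N\subseteq R^+(\nu)$.
\end{proof}

\section{Row removal at positive level}\label{sec:proofs}

For $\eta\in\ZZ^d$ and $\alpha\in\Psi$, let $n_\alpha(\eta)\in\{1,\dots,p\}$ be congruent to $(\eta+\rho,\alpha)$ modulo $p$. Define a linear map $\Omega$ on Laurent polynomials by
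\begin{equation}\label{eq:Omega}
\Omega(X^\eta)=X^\eta\sum_{\alpha\in\Psi}\frac{X^{-n_\alpha(\eta)\alpha}-X^{-p\alpha}}{1-X^{-p\alpha}}.
\end{equation}
It commutes with multiplication by $X^{p\gamma}$ for all $\gamma\in\ZZ^d$.

\begin{defn}\label{def:J}
The integers $J_{\la\mu}$ are the coefficients of the series
\[
J_\mu=\sum_\la J_{\la\mu}X^\la=C_\mu\sum_{h\ge0}\left(\frac{\Omega(\Theta_{\mu(h)})}{\Theta_{\mu(h)}}\right)^{[p^h]}.
\]
\end{defn}

\subsection{A sum formula}
Let $R=\Bbbk[[t]]$, $\mathfrak g=\mathfrak{gl}_d(\Bbbk)$ and $\mathfrak h=\operatorname{Lie}H$. Let $\mathfrak u^\pm$ be the abelian subalgebra spanned by the matrix units $e_\alpha$ with $\pm\alpha\in\Psi$. For a subalgebra $\mathfrak a\subseteq\mathfrak g$ spanned by matrix units, let $\UU(\mathfrak a)$ be the quotient of $R\otimes U(\mathfrak a)$ by the central elements $e_\alpha^p$, where $\alpha$ runs over the roots of $\mathfrak a$. It has the usual PBW basis, with the exponents of root vectors less than $p$.

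We consider $\ZZ^d$-graded modules on which $e_{aa}$ acts in degree $\la$ as $\la_a+t$ if $a\le r$, and as $\la_a$ if $a>r$. Reduction modulo $t$ turns such $\UU(\mathfrak g)$-modules into $G_1\TT$-modules. The shift by $t$ is a character of $\mathfrak h$. Hence every finite-dimensional $H_1\TT$-module $M$ gives such a $\UU(\mathfrak h)$-module $M_R=R\otimes M$.

The weight $\zeta=(p-1)\sum_{\alpha\in\Psi}\alpha$ is a character of $H$. Define
\[
Z(M)=\UU(\mathfrak g)\otimes_{\UU(\mathfrak h+\mathfrak u^+)}M_R,\qquad
Z'(M)=\UU(\mathfrak g)\otimes_{\UU(\mathfrak h+\mathfrak u^-)}(M\otimes\Bbbk_{-\zeta})_R ,
\]
where $\mathfrak u^+$ and $\mathfrak u^-$ respectively act as zero on the inducing modules. These are parabolic baby Verma modules, as in \cite{AK}. Both functors are exact, and both modules are $R$-free with character $\ch M\cdot D_\Psi^{[p]}/D_\Psi$.

The element $e_\Psi=\prod_{\alpha\in\Psi}e_\alpha^{p-1}$ spans the top degree of the truncated polynomial ring $\UU(\mathfrak u^+)$. It is therefore killed by multiplication with $\mathfrak u^+$, and $\mathfrak h$ acts on it by $\zeta$ under the adjoint action. Thus $m\mapsto e_\Psi\otimes m$ extends to a homomorphism
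\[
\phi_M\colon Z(M)\longrightarrow Z'(M),
\]
which is natural in $M$. On each weight space it is given by a square matrix over $R$, and we set
\[
j(M)=\sum_\la\ord_t\bigl(\det(\phi_M)_\la\bigr)X^\la .
\]

\begin{prop}\label{prop:sum}
For every finite-dimensional $H_1\TT$-module $M$, all these determinants are non-zero and
\[
j(M)=\frac{D_\Psi^{[p]}}{D}\,\Omega(D_H\ch M).
\]
\end{prop}

\begin{proof}
First let $M$ be the baby Verma module for $H_1\TT$ of highest weight $\eta$, so that $D_H\ch M=X^\eta D_H^{[p]}$.

Pass from the ordering $1,\dots,d$ to the ordering $r+1,\dots,d,1,\dots,r$ by adjacent transpositions, reversing each root in $\Psi$ exactly once and no other root. Let $\beta_1,\dots,\beta_s$ be the roots in the order in which they are reversed, and let $\mathfrak b_0,\dots,\mathfrak b_s$ be the successive Borel subalgebras. Put $\eta_m=\eta-(p-1)(\beta_1+\dots+\beta_m)$. Let $Z_m$ be the $\UU(\mathfrak g)$-module induced from the rank one $\UU(\mathfrak b_m)$-module of degree $\eta_m$, with generator $v_m$. Then $Z_0=Z(M)$ and $Z_s=Z'(M)$, and every $Z_m$ has character $X^\eta D^{[p]}/D$.

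Fix $m$, and write $\beta=\beta_m$, $e=e_\beta$ and $f=e_{-\beta}$. The modules $Z_{m-1}$ and $Z_m$ are induced from modules for the minimal parabolic subalgebra $\mathfrak b_{m-1}+\mathfrak b_m$. These have bases $f^qv_{m-1}$ and $e^qv_m$, for $0\le q<p$, and the nilradical kills them. So there is a homomorphism $\psi_m\colon Z_{m-1}\to Z_m$ with $v_{m-1}\mapsto e^{p-1}v_m$.

Let $c$ be the eigenvalue of $[e,f]$ on $v_{m-1}$. Its eigenvalue on $v_m$ is $c+2$, and the $\mathfrak{sl}_2$ relations give
\[
f^qe^{p-1}v_m=q!\prod_{l=1}^q(c+1-l)\;e^{p-1-q}v_m .
\]
Since $\beta$ is simple for $\mathfrak b_{m-1}$, we have $(\rho-\beta_1-\dots-\beta_{m-1},\beta)=1$. It follows that $c+1=t+(\eta+\rho,\beta)$ in $R$. The displayed scalar therefore has order $1$ if $q\ge n_\beta(\eta)$, and order $0$ otherwise. The map $\psi_m$ is diagonal in PBW bases, so the orders of its determinants have generating function
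\[
\frac{X^\eta D^{[p]}}{D}\cdot\frac{\sum_{q=n_\beta(\eta)}^{p-1}X^{-q\beta}}{\sum_{q=0}^{p-1}X^{-q\beta}}
=\frac{X^\eta D^{[p]}}{D}\cdot\frac{X^{-n_\beta(\eta)\beta}-X^{-p\beta}}{1-X^{-p\beta}} .
\]
The composite $\psi_s\cdots\psi_1$ sends $v_0$ to $e_\Psi v_s$, and so equals $\phi_M$. Summing over $m$ gives $j(M)=D^{[p]}\Omega(X^\eta)/D$. This is the required formula, because $\Omega$ commutes with multiplication by $D_H^{[p]}$.

By naturality, the determinants are multiplicative on short exact sequences. Every simple module is a quotient of a baby Verma module, so the determinants are non-zero for all $M$. Both sides of the formula are now additive in $M$. On both sides, the coefficient of $X^\la$ is zero if no weight of $M$ dominates $\la$. By unitriangularity, the class of any $M$ in the Grothendieck group is a finite integer combination of classes of baby Verma modules and of simple modules with this property. The formula follows, one coefficient at a time.
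\end{proof}

For a $p$-restricted partition $\nu$, put
\[
z_\nu=\ch L_H(\nu)\,\frac{D_\Psi^{[p]}}{D_\Psi},\qquad j_\nu=z_\nu\,\frac{\Omega(\Theta_\nu)}{\Theta_\nu}.
\]

\begin{cor}\label{cor:restricted}
We have $0\le z_\nu-\ch L(\nu)\le j_\nu$. The series $z_\nu-\ch L(\nu)$ and $j_\nu$ have the same support.
\end{cor}

\begin{proof}
Take $M=L_H(\nu)$, which is a simple $H_1\TT$-module. Proposition~\ref{prop:sum} says that $j(M)=j_\nu$.

Reduce $\phi_M$ modulo $t$. The reduction of $Z'(M)$ is free over the truncated polynomial ring on $\mathfrak u^+$, and its $\mathfrak u^+$-invariants are $e_\Psi\otimes M$. Every non-zero submodule meets these invariants, and so contains them by the simplicity of $M$. The image of $\phi_M$ is generated by these invariants, and is therefore simple. It has highest weight $\nu$, so it is $L(\nu)$.

Thus the coefficient of $X^\la$ in $z_\nu-\ch L(\nu)$ is the corank of $(\phi_M)_\la$ modulo $t$. For a square matrix over $R$, this corank is at most the order of the determinant, and is zero precisely when that order is zero.
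\end{proof}

\subsection{The criterion for a given pair}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $\ell_h$, $z_h$ and $j_h$ for the images of $\ch L(\mu(h))$, $z_{\mu(h)}$ and $j_{\mu(h)}$ under $f\mapsto f^{[p^h]}$. We have $\prod_h(D_\Psi^{[p]}/D_\Psi)^{[p^h]}=1/D_\Psi$. Steinberg's theorem for $G$ and $H$ therefore gives
\begin{equation}\label{eq:products}
\ch L(\mu)=\prod_h\ell_h,\qquad C_\mu=\prod_hz_h,\qquad J_\mu=\sum_h j_h\prod_{g\ne h}z_g .
\end{equation}
By Corollary~\ref{cor:restricted},
\[
0\le C_\mu-\ch L(\mu)=\sum_h(z_h-\ell_h)\prod_{g<h}\ell_g\prod_{g>h}z_g\le J_\mu .
\]
This proves the inequalities, and shows that $J_{\la\mu}=0$ implies $K_{\la\mu}=C_{\la\mu}$.

Conversely, since $\ell_g\le z_g$ for all $g$, we have
\[
C_\mu-\ch L(\mu)\ge(z_h-\ell_h)\prod_{g\ne h}z_g
\]
for each $h$. By Corollary~\ref{cor:restricted}, the right-hand side has the same support as $j_h\prod_{g\ne h}z_g$. Hence $J_{\la\mu}>0$ implies $K_{\la\mu}<C_{\la\mu}$.
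\end{proof}

\subsection{The first level of failure}

\begin{prop}\label{prop:first}
Let $\nu\in\ZZ^d$ be dominant. If $\kappa(\nu)=\infty$, then $\Omega(\Theta_\nu)=0$. Otherwise, the lowest level occurring in $\Omega(\Theta_\nu)$ is $\kappa(\nu)$.
\end{prop}

\begin{proof}
Write $\Theta_\nu=\sum a_\eta X^\eta$. If all letters of $w(\nu)$ are equal, then linkage gives $n_\alpha(\eta)=p$ whenever $a_\eta\ne0$ and $\alpha\in\Psi$. So $\Omega(\Theta_\nu)=0$. We now assume that the letters are not all equal.

\smallskip
\emph{Levels less than $p$.} Put $\tau=\nu^T$ and $\xi=\nu^B-(r,\dots,r)$. These weights have words $w^T$ and $w^B$, and \eqref{eq:ident} identifies $\Theta_\nu$ with $[\tau]\otimes[\xi]$. By \eqref{eq:Omega}, for $1\le k<p$ the level $k$ part of $\Omega(X^\eta)$ is the sum of the $X^{\eta-k\alpha}$ over those $\alpha\in\Psi$ with $n_\alpha(\eta)=k$. The level $k$ part of $\Omega(\Theta_\nu)$ is therefore
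\begin{equation}\label{eq:levelk}
\sum_{i\in\ZZ/p\ZZ}E^i_{0k}[\tau]\otimes E^i_{k0}[\xi].
\end{equation}
Call $(i,k)$ {\sf active} if both $E^i_{0k}[\tau]$ and $E^i_{k0}[\xi]$ are non-zero. The operator $E^i_{0k}$ replaces a letter $i+k$ by $i$, so different summands of \eqref{eq:levelk} involve different multisets of letters in the first factor. Hence \eqref{eq:levelk} is non-zero if and only if some window of length $k$ is active.

We claim that the least length of an active window equals the least length of a critical window, and that either both exist or neither does. Fix a window $(i,k)$, and abbreviate $S^+=S^+(\tau)$, $R^+=R^+(\tau)$, $S^-=S^-(\xi)$ and $R^-=R^-(\xi)$. The window is active if and only if $(0,k)\notin S^+\cup S^-$. It is critical if and only if $(0,k)\notin R^+\cup R^-$. Since $R^\pm\subseteq S^\pm$, active windows are critical.

Conversely, suppose that no window of length at most $k$ is active. As $E^i_{uv}=E^{i+u}_{0,v-u}$ and $E^i_{vu}=E^{i+u}_{v-u,0}$ for $u<v$, every pair lies in $S^+\cup S^-$. The complement of $S^-$ is thus a cotransitive subset of $S^+$. By Proposition~\ref{prop:sort}, it is contained in $R^+$. The complement of $R^+$ is therefore contained in $S^-$, and it is cotransitive because $R^+$ is transitive. By Proposition~\ref{prop:sort} again, it is contained in $R^-$. So $(0,k)\in R^+\cup R^-$, and $(i,k)$ is not critical. This proves the claim.

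\smallskip
\emph{Level $p$.} It remains to show that the level $p$ part is non-zero. By \eqref{eq:Omega}, this part is
\[
-\sum_\eta a_\eta X^\eta\sum_{\alpha\in\Psi,\ n_\alpha(\eta)<p}X^{-p\alpha}.
\]
Its terms with exponent in $\nu+p\ZZ^d$ add up to
\[
-\Bigl(\sum_{\eta\in\nu+p\ZZ^d}a_\eta X^\eta\Bigr)\Bigl(\sum_{\alpha\in\Psi,\ n_\alpha(\nu)<p}X^{-p\alpha}\Bigr).
\]
The first factor is non-zero because $a_\nu=1$. The second is non-zero because some letter of $w^T$ differs from some letter of $w^B$. A product of non-zero Laurent polynomials is non-zero, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The summands of $J_\mu$ in \eqref{eq:products} have non-negative coefficients. By Proposition~\ref{prop:first}, the $h$th summand has lowest level $p^h\kappa(\mu(h))$, and is zero if this is infinite. The lowest level of $J_\mu$ is therefore $\delta$. Parts (1) and (2) now follow from Theorem~\ref{thm:all}.

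For (3), let $g=\mu_r-\mu_{r+1}$ and $\alpha=\epsilon_r-\epsilon_{r+1}$. The weight $\mu-(g+1)\alpha$ occurs in $C_\mu$. It does not occur in $L(\mu)$, being conjugate to $\mu+\alpha$. Hence $\delta\le g+1$.

Suppose that $\delta\le g$, and put $Q=C_\mu-\ch L(\mu)$. Choose $\la$ maximal among the weights of level $\delta$ in the support of $Q$. Larger weights have no larger level, so $\la$ is maximal in the whole support. In particular, $X^\la$ occurs in $DQ$. By Weyl's character formula,
\[
DQ=\Theta_\mu-\sum_{\nu\trianglelefteq\mu}b_\nu\sum_{\sigma\in\mathfrak S_d}\operatorname{sgn}(\sigma)X^{\sigma(\nu+\rho)-\rho},
\]
where $\nu$ runs over partitions and $b_\nu\in\ZZ$. Since $\Theta_\mu$ has level zero, we have $\la=\sigma(\nu+\rho)-\rho\trianglelefteq\nu$ for some $\sigma$ and some $\nu$ with $b_\nu\ne0$.

If $\nu$ had level zero, then $\sigma\notin\mathfrak S_r\times\mathfrak S_{d-r}$, and so $\delta\ge\nu_r-\nu_{r+1}+1$. But $\nu\trianglelefteq\mu$ and $|\nu^T|=|\mu^T|$ imply $\nu_r\ge\mu_r$ and $\nu_{r+1}\le\mu_{r+1}$. This would give $\delta\ge g+1$, a contradiction.

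So $\nu$ has positive level, and $X^\nu$ has coefficient $-b_\nu\ne0$ in $DQ$. Hence $\nu$ is dominated by a weight in the support of $Q$. By maximality $\la=\nu$, which is a partition.
\end{proof}

When the two words have no letter in common, no sorting is needed.

\begin{cor}
If the words $w^T$ and $w^B$ of $\mu$ have no letter in common, then $\delta_r(\mu)=\min_{\alpha\in\Psi}n_\alpha(\mu)$.
\end{cor}

\begin{proof}
Use the notation of the proof of Proposition~\ref{prop:first}, with $\nu=\mu$. If $(i,k)$ is active, then $i+k$ occurs in $w^T$ and $i$ occurs in $w^B$. Conversely, if these letters occur, then $i$ is absent from $w^T$ and $i+k$ is absent from $w^B$. For the copy of $\mathfrak{sl}_2$ generated by $E^i_{0k}$ and $E^i_{k0}$, the vector $[\tau]$ then has negative weight and $[\xi]$ has positive weight. So $(i,k)$ is active.
\end{proof}

\begin{eg}
We continue Example~\ref{eg:five}. The character of $L(8,5,4)$ is the difference of the Weyl characters of $(8,5,4)$ and $(7,5,5)$, and all its weight multiplicities are $1$. The partition $(7,5,4,1)$ has level one, and Theorem~\ref{thm:main} gives
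\[
K_{(7,5,4,1),\mu}=K_{(8,5,4),\mu^T}+K_{(7,6,4),\mu^T}+K_{(7,5,5),\mu^T}=3 .
\]
This partition is linked to $\mu$, so the linkage principle alone would not rule out a correction term. For $\la=(7,4,4,2)$, of level two, we find $C_{\la\mu}=5$ and $J_{\la\mu}=1$. Hence $K_{\la\mu}=4$ by Theorem~\ref{thm:all}.
\end{eg}

\subsection{Extension groups}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Extension groups over $S^\Bbbk_{n,d}$ agree with those over $G$ \cite{Do}. By Kempf's vanishing theorem \cite[II.4]{Jan},
\[
\Ext^j_G(\Delta(\la),L(\mu))\cong\Ext^j_\BB(\Bbbk_\la,L(\mu)).
\]
Write $\BB=\BB_H\ltimes U$, where $\BB_H=\BB\cap H$ and $U$ has roots $\Psi$. The module
\[
N=\operatorname{ind}_{\BB_H}^{\BB}L_H(\mu)\cong\Bbbk[U]\otimes L_H(\mu)
\]
has character $C_\mu$. By Frobenius reciprocity, the projection of $L(\mu)$ onto its level zero part induces a $\BB$-homomorphism $L(\mu)\to N$. This map is injective, since it is non-zero on the highest weight line, which is the $\BB$-socle. Its cokernel $\overline N$ has character $C_\mu-\ch L(\mu)$.

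Let $\la$ have positive level. The induction functor is exact, so
\[
\Ext^j_\BB(\Bbbk_\la,N)\cong\Ext^j_{\BB_H}(\Bbbk_\la,L_H(\mu)).
\]
This is zero for all $j$, because the centre of $H$ acts on the two modules by different characters. Therefore
\[
\Ext^j_\BB(\Bbbk_\la,L(\mu))\cong\Ext^{j-1}_\BB(\Bbbk_\la,\overline N)\qquad(j\ge0),
\]
where $\Ext^{-1}=0$. The right-hand side is computed by the $\la$-weight space of the Hochschild complex of the unipotent radical of $\BB$ with coefficients in $\overline N$. Every weight of this complex is dominated by a weight of $\overline N$, and so has level at least $\delta_r(\mu)$ by Theorem~\ref{thm:main}. This proves the vanishing statement.

If $\delta_r(\mu)\le\mu_r-\mu_{r+1}$, take the partition $\la$ found in the proof of Theorem~\ref{thm:main}(3). It is a maximal weight of $\overline N$, so $\Hom_\BB(\Bbbk_\la,\overline N)=\overline N_\la\ne0$.
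\end{proof}

\subsection{Column cuts}
Pairs which nearly admit a vertical cut also fall within the scope of our results. For $c\ge1$, let $\la^R$ be the part of a partition $\la$ to the right of column $c$, and let $r$ be the length of the $c$th column of $\la$. Then $|\la^T|=rc+|\la^R|$, while $|\mu^T|\le rc+|\mu^R|$. So the level of $\la$ at row $r$ is at most $|\mu^R|-|\la^R|$. Provided that $1\le r<d$, Theorem~\ref{thm:main}(1) therefore applies whenever $|\mu^R|-|\la^R|<\delta_r(\mu)$. The case $|\mu^R|=|\la^R|$ is the step by which the column removal formula is deduced in \cite{BG}.

\section{The Schur functor}\label{sec:schur}

For a composition $\gamma$ and a partition $\nu$ of the same size, the Schur functor identifies $K_{\gamma\nu}$ with $[M(\gamma):Y(\nu)]$. We put $M(\gamma)=0$ if $\gamma$ has a negative entry.

\begin{cor}
Let $\la,\mu\in\Lambda^+_{n,d}$ and let $k=|\mu^T|-|\la^T|$. Then
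\[
[M(\la):Y(\mu)]\le\sum_A\,[M(\la^T+\row(A)):Y(\mu^T)]\;[M(\la^B-\col(A)):Y(\mu^B)],
\]
where $A$ runs over the $r\times(d-r)$ matrices of non-negative integers whose entries add up to $k$. Equality holds if and only if $J_{\la\mu}=0$, and in particular whenever $k<\delta_r(\mu)$. If $\delta_r(\mu)\le\mu_r-\mu_{r+1}$, then the inequality is strict for some partition $\la$ with $k=\delta_r(\mu)$.
\end{cor}

\begin{proof}
This is a restatement of Theorems~\ref{thm:main} and~\ref{thm:all}.
\end{proof}

\end{document}
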